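\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Cm}{\mathsf C}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Global Strong Solutions for Multicomponent\\
Maxwell--Stefan Diffusion near the Slope Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Maxwell--Stefan diffusion of $N$ species, with arbitrary molar masses and with
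reactions, on bounded domains of any dimension. The basic frictions of slope type are the
divided differences $f_{ij}=(\phi_i-\phi_j)/(\gamma_i-\gamma_j)$, where the $\gamma_i$ are
constants and the $\phi_i$ may depend on the composition. The slope class contains all constant
ternary frictions and the additive, multiplicative and affine Darken classes, and its constant
members depend on $2N-3$ parameters. For all frictions in a uniform neighborhood of any member
of this class, we prove that strong solutions are global for arbitrary compatible nonnegative
data and that every weak solution is classical at positive times. In particular, for each $N$
these conclusions hold on a nonempty open set of constant frictions. Some restriction is
necessary: we construct smooth positive composition-dependent frictions for which a smooth
solution on $\R^d$ becomes discontinuous, with $17$ species for $d=3$ and with three species for
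$d\ge28$. The case of arbitrary constant frictions with $N\ge4$ is not settled.
\end{abstract}

\noindent\textbf{Keywords.} Maxwell--Stefan diffusion; global strong solutions; regularity of
weak solutions; divided differences; De Giorgi method; finite-time singularities.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35K51, 35K59 (primary); 35B44, 35B65,
76R50 (secondary).

\section{Introduction and main results}\label{sec:intro}

In a Maxwell--Stefan mixture, concentration gradients are balanced by friction between the
species. Solving this balance for the fluxes gives a strongly coupled quasilinear parabolic
system. Its local strong theory is due to Bothe~\cite{Bo11} and
Herberg--Meyries--Pr\"uss--Wilke~\cite{HMPW}. For positive constant frictions, global weak
solutions were constructed by J\"ungel--Stelzer~\cite{JS}. They satisfy weak--strong
uniqueness~\cite{HJT,GHJ} and are regular outside a small closed set~\cite{BRZ}. The question is
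whether this set can be nonempty.

Global strong solutions for large data are known under algebraic conditions on the frictions.
Boudin--Grec--Salvarani~\cite{BGS} treated three species with two equal frictions.
Bothe~\cite{Ternary} recently treated all constant ternary frictions, for equal molar masses and
without reactions. For general $N$ and strictly positive data he also covered the additive
frictions $f_{ij}=g_i+g_j$~\cite{Additive} and the composition-dependent affine Darken
class~\cite{Darken}, whose constant members are multiplicative, $f_{ij}=g_ig_j$. Thus, for
$N\ge4$, the constant frictions covered so far lie in two $N$-dimensional families inside a space
of dimension $N(N-1)/2$. We enlarge these families to a class of dimension $2N-3$, and then
remove the need for any exact relation by passing to an open neighborhood of that class.

Let $\mathbf e=(1,\dots,1)$, $\E=\{w\in\R^N:w\cdot\mathbf e=0\}$ and
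$\D=\{y\in[0,1]^N:y\cdot\mathbf e=1\}$. Given molar masses $M_i>0$ and mass fractions $y\in\D$,
put $m_i=1/M_i$ and $n=\sum_im_iy_i$. The mole fractions are $\xi_i=m_iy_i/n$. We study
\begin{equation}\label{eq:MS}
\partial_ty_i+\Div J_i=r_i(y),\qquad \sum_iJ_i=0,\qquad
\nabla\xi_i=\frac1n\sum_{j\ne i}f_{ij}(y)\,(\xi_im_jJ_j-\xi_jm_iJ_i),
\end{equation}
with $J_i\cdot\nu=0$ on $\partial\Omega$. \emph{Frictions} are positive functions
$f_{ij}=f_{ji}\in C^2(\D)$. A \emph{reaction} is a Lipschitz map $r:\D\to\E$ with $r_i(y)\ge0$
whenever $y_i=0$. For equal masses $\xi=y$, and \eqref{eq:MS} is the system
of~\cite{Ternary,Additive,Darken} with a reaction added. For unequal masses we use the
mole-fraction driving force, as in~\cite{CJ}, which differs from the force in~\cite{HMPW}.

\begin{definition}\label{def:slope}
The frictions are of \emph{slope type} if, for each $S\subset\{1,\dots,N\}$ with $|S|\ge2$, there
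are constants $\gamma_i$, $i\in S$, not all equal, and functions $\phi_i:\D\to\R$ such that
\begin{equation}\label{eq:slope}
(\gamma_i-\gamma_j)f_{ij}=\phi_i-\phi_j\qquad(i,j\in S,\ i\ne j).
\end{equation}
\end{definition}

If the $\gamma_i$ are distinct, one choice serves for all $S$, and $f_{ij}$ is the slope of the
line through $(\gamma_i,\phi_i)$ and $(\gamma_j,\phi_j)$. Any constants $\gamma_1<\dots<\gamma_N$
and $\phi_1<\dots<\phi_N$ are allowed. The resulting arrays depend on $2N-3$ parameters
(see~\cite{Martin}); for $N=4$ they form a hypersurface. Here are some examples.
\begin{itemize}
\item $(\gamma_i,\phi_i)=(g_i,g_i^2)$ gives $f_{ij}=g_i+g_j$, with $g_i$ of either sign. This
includes every constant ternary array.
\item $(\gamma_i,\phi_i)=(1/g_i,-g_i)$ gives $f_{ij}=g_ig_j$.
\item $(\gamma_i,\phi_i)=(g_i^2,g_i)$, $g_i>0$, gives additive \emph{diffusivities}
$1/f_{ij}=g_i+g_j$.
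\item In the affine Darken class, $f_{ij}=1/(S_Dd_id_j)$ with $d_i=\sigma(y)+\tau(y)\delta_i$,
$S_D=\sum_ky_k/d_k$ and distinct $\delta_i$. Take $\gamma_i=\delta_i$ and
$\phi_i=(\delta_i-\delta_1)/(S_Dd_1d_i)$.
\end{itemize}
The $g_i$ may be repeated, since a constant friction on $S$ satisfies \eqref{eq:slope}.

In Section~\ref{sec:model} we write \eqref{eq:MS} as $\partial_ty=\Div(A(y)\nabla y)+r(y)$. A
\emph{weak solution} on $(0,T)$ is a $\D$-valued $y$ with $y\in L_2(0,T';H^1(\Omega))$ and
$\partial_ty\in L_2(0,T';H^1(\Omega)')$ for all $T'<T$, which satisfies this equation against
test functions in $H^1(\Omega)$. A \emph{strong solution} belongs in addition to
\[
\mathbb W(T')=W_p^1(0,T';L_p(\Omega))\cap L_p(0,T';W_p^2(\Omega)).
\]
\emph{Classical} means $C^1$ in $t$ and $C^2$ in $x$ up to $\partial\Omega$. We write
$C^{1/4,1/2}$ for the parabolic H\"older space of exponent $1/2$.

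\begin{theorem}[Global strong solvability and regularity]\label{thm:main}
Let $N\ge2$, $d\ge1$ and $M_1,\dots,M_N>0$, and let $f^0$ be of slope type. There is
$\delta=\delta(d,M,f^0)>0$ such that the following holds for all frictions $f$ with
\[
\max_{i\ne j}\ \max_{\D}|f_{ij}-f^0_{ij}|\le\delta,
\]
all reactions $r$, all bounded connected $\Omega\subset\R^d$ of class $C^{2+\alpha_0}$,
$0<\alpha_0<1$, and all $p>d+2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $y^0\in W_p^{2-2/p}(\Omega;\D)$ with $\partial_\nu y^0=0$ is the initial value of a
global strong solution, which is unique even among weak solutions. If $y_i^0\not\equiv0$, then
$y_i>0$ on $(0,\infty)\times\overline\Omega$.
\item Every weak solution on $(0,T)$, $T\le\infty$, is classical for $0<t<T$. For $\tau>0$, its
norm in $C^{1/4,1/2}([\tau,T)\times\overline\Omega)$ has a bound independent of $T$ and of the
initial value.
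\item If $r=0$, every global weak solution converges to its mean, uniformly and exponentially fast.
\end{enumerate}
\end{theorem}

The theorem contains the global existence results of~\cite{Ternary,Additive,Darken}. To our
knowledge it is the first large-data result on an open set of frictions for $N\ge4$. For $N=3$
it adds unequal masses, reactions and the regularity of all weak solutions to~\cite{Ternary}.

One would like to drop the condition on $f$ altogether. For constant frictions we can neither
prove nor disprove that this is possible. For composition-dependent frictions, whose ternary
case is raised at the end of~\cite{Ternary}, regularity fails in general.

\begin{theorem}[Loss of continuity]\label{thm:blowup}
Let either $d=3$ and $N\ge17$, or $d\ge4$, $N\ge3$ and $\sin(\pi/N)<(d-2)/(d+2)$; the case $N=3$,
$d\ge28$ is included. There are frictions $f_{ij}\in C^\infty(\D)$ and a smooth solution $y$ of
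\eqref{eq:MS} on $(-\infty,0)\times\R^d$, with equal masses and $r=0$, with the following
properties. Its range is relatively compact in the open simplex, all derivatives of $y(t,\cdot)$
are bounded for each $t<0$, and $y$ has no limit at $(t,x)=(0,0)$.
\end{theorem}

Several ingredients come from earlier work. The Stieltjes roots, the one-sided truncations and
their stabilization by an entropy are due to Bothe~\cite{Additive,Ternary}. The roots have
hyperplanes as level sets, as in Temple's conservation laws~\cite{Temple}, and our formula for
the truncations is of the kinetic type used in~\cite{JPP}. Condition \eqref{eq:slope} has the
form of Manakov's condition for the rigid body~\cite{Manakov}. Entropies modified near the
boundary of the simplex appear in~\cite{BRZ,Darcy}, and the small-excess lemma follows
\cite{GS,BRZ}. For a ternary Darcy model, \cite{Darcy} passes from rigidity of ancient solutions
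to open sets of parameters. Fitting coefficients to a prescribed spiralling solution is the
method of~\cite{SJ,Mooney}. The new points are the root identity for the slope class, a
minimal-range argument which works for weak solutions on the closed simplex, and the example.

\paragraph{Outline of the proof.}
After the preparations in Sections~\ref{sec:model} and~\ref{sec:local}, there are four steps.
\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:roots} finds, for each compact set of compositions with more than one
point, a nonconstant spectral root which is simple near its minimum.
\item Section~\ref{sec:trunc} proves a strong minimum principle for this root. Hence the range
of a nonconstant ancient solution shrinks on a small cylinder.
\item Section~\ref{sec:holder} applies this to a singular ancient solution of minimal range and
concludes that there is none. Compactness gives a H\"older estimate which survives perturbation.
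\item Section~\ref{sec:global} derives Theorem~\ref{thm:main} by maximal regularity.
\end{enumerate}
Theorem~\ref{thm:blowup} is proved in Section~\ref{sec:example}.

\section{Model and algebraic reduction}\label{sec:model}

For $y\in\D$ define $\Cm_f(y):\E\to\E$ by
\[
(\Cm_f(y)w)_i=m_i\sum_{j\ne i}f_{ij}(y)\,m_j(y_jw_i-y_iw_j),
\]
and let $\Cm_1$ be this operator for $f_{ij}\equiv1$. Since $n^2\nabla\xi=\Cm_1\nabla y$, the
friction law reads $\Cm_1\nabla y=-\Cm_fJ$. For $v,w\in\E$ vanishing wherever $y$ does, with sums
over the support of $y$,
\begin{equation}\label{eq:form}
\sum_i\frac{w_i}{y_i}(\Cm_fv)_i=\sum_{i<j}f_{ij}m_im_jy_iy_j
\Bigl(\frac{v_i}{y_i}-\frac{v_j}{y_j}\Bigr)\Bigl(\frac{w_i}{y_i}-\frac{w_j}{y_j}\Bigr).
\end{equation}
Suppose $\Cm_fw=0$. The rows with $y_i=0$ give $w_i=0$, and then \eqref{eq:form} gives
$w\in\R y\cap\E=\{0\}$. Thus $\Cm_f$ and $\Cm_1$ are invertible on all of $\D$, and
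\eqref{eq:MS} becomes
\begin{equation}\label{eq:sys}
\partial_ty=\Div(A(y)\nabla y)+r(y),\qquad \partial_\nu y=0,\qquad A=A_f:=\Cm_f^{-1}\Cm_1 .
\end{equation}
The matrix $A$ is $C^2$ on $\D$ and depends continuously on $f$ in the uniform norm. Let
$f_{\min}$ and $f_{\max}$ be the extreme values of the frictions.

\begin{lemma}[A smooth entropy]\label{lem:entropy}
The spectrum of $A(y)$ lies in $[1/f_{\max},1/f_{\min}]$. There are $c>0$ and a function
$h\ge0$, smooth near $\D$, such that
\begin{equation}\label{eq:coercive}
h''(y)(w,w)\ge c|w|^2,\qquad h''(y)(w,A(y)w)\ge c|w|^2\qquad(y\in\D,\ w\in\E).
\end{equation}
\end{lemma}

\begin{proof}
In the open simplex let $h_0=\sum_im_iy_i\log\xi_i$. Then
$h_0''(v,w)=n^{-1}\sum_iw_i(\Cm_1v)_i/y_i$. By \eqref{eq:form}, this is a scalar product on $\E$
whose norm satisfies $\|w\|_y^2\asymp\sum_iw_i^2/y_i$. In this scalar product
$A^{-1}=\Cm_1^{-1}\Cm_f$ is self-adjoint and lies between $f_{\min}$ and $f_{\max}$. The spectral
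bound extends to $\D$ by continuity.

Put $\tilde y=(1-\eps)y+\eps\mathbf e/N$. Then $|A(y)-A(\tilde y)|\le C\eps$ and
$c|w|\le\|w\|_{\tilde y}\le C\eps^{-1/2}|w|$. Therefore
\[
h_0''(\tilde y)(w,A(y)w)\ge\bigl(f_{\max}^{-1}-C\eps^{1/2}\bigr)\|w\|_{\tilde y}^2 .
\]
Fix a small $\eps$ and take $h(y)=h_0(\tilde y)+\text{const}$.
\end{proof}

For $\bar y\in\D$, the relative entropy $h(y|\bar y)=h(y)-h(\bar y)-h'(\bar y)(y-\bar y)$ is
comparable to $|y-\bar y|^2$. We use the standard chain rule for weak solutions, obtained by
mollifying in time: if $\Psi\in C^{1,1}$ and $\eta$ is a cutoff, then $\Psi'(y)\eta^2$ is an
admissible test function, and its pairing with $\partial_ty$ is $\int\eta^2\partial_t\Psi(y)$.

\section{Local strong theory and positivity}\label{sec:local}

We use the following linear result. Let $\mathsf A\in C([0,T]\times\overline\Omega;\mathcal L(\E))$
have spectrum in the open right half-plane. Then, for $F\in L_p$ and $v^0\in W_p^{2-2/p}$ with
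$\partial_\nu v^0=0$, the problem
\begin{equation}\label{eq:linear}
\partial_tv-\mathsf A\Delta v=F,\qquad\partial_\nu v=0,\qquad v(0)=v^0
\end{equation}
has a unique solution in $\mathbb W(T)$, which depends boundedly on the
data~\cite[Theorem~2.1]{DHP}. If $\mathsf A$ and $F$ are H\"older continuous, $v^0=0$ and $F$
vanishes near $t=0$, this solution is classical~\cite[Chapter~VII, \S10]{LSU}. The complementing
condition holds because $|k|^2+\lambda\mathsf A^{-1}$ has no eigenvalue in $(-\infty,0]$ for
$\operatorname{Re}\lambda\ge0$, $(k,\lambda)\ne0$. The decaying solutions of the boundary symbol
are therefore $\exp(-s(|k|^2+\lambda\mathsf A^{-1})^{1/2})v$, and these are determined by their
derivative at $s=0$.

Extend $f$, and hence $A$, to a small neighborhood of $\D$ in the plane $y\cdot\mathbf e=1$.
Extend $r$ by composing with the nearest-point projection onto $\D$. Then $r_i(y)\ge0$ whenever
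$y_i\le0$. Write \eqref{eq:sys} as
\begin{equation}\label{eq:nondiv}
\partial_ty-A(y)\Delta y=\sum_kA'(y)[\partial_ky]\,\partial_ky+r(y).
\end{equation}
Since $W_p^{2-2/p}\subset C^1(\overline\Omega)$, the quasilinear
theory~\cite[Theorem~5.1.1]{PS} gives a unique solution on a maximal interval $[0,T_{\max})$,
continuous with values in $W_p^{2-2/p}$.

Set $f_{ii}=1$. The $i$th row of $\Cm_fA=\Cm_1$ shows that
\[
\partial_ty_i=\Div(d_i\nabla y_i+y_i\beta_i)+r_i(y),\qquad
d_i=\frac{n}{\sum_jf_{ij}m_jy_j}\ge c,\qquad|\beta_i|\le C|\nabla y|,
\]
with zero normal flux. On compact time intervals $\beta_i$ is bounded. Testing with
$\min\{y_i,0\}$ and applying Gronwall's lemma gives $y_i\ge0$, so $y$ stays in $\D$. There
$r_i\ge-Ly_i$ for some $L$, so $e^{Lt}y_i$ is a nonnegative supersolution of a uniformly parabolic
scalar equation with bounded coefficients. The weak Harnack inequality~\cite{Trudinger}, used at
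the boundary after flattening and even reflection, gives $y_i>0$ for $t>0$ unless $y_i^0\equiv0$.

\section{Spectral roots on the closed simplex}\label{sec:roots}

In this section and the next, $f$ is of slope type. For a compact set $K\subset\D$, let $I$ be
the set of indices $i$ for which $y_i\not\equiv0$ on $K$. Let $\E_I$ be the space of vectors in
$\E$ supported in $I$. For $y\in K$, both $\Cm_f$ and $\Cm_1$ preserve $\E_I$, and hence so does
$A(y)$.

\begin{lemma}[Selection of a root]\label{lem:root}
Suppose $K$ has at least two points. There are a nonconstant $z\in C(K)$ with minimum $\zeta_0$,
a number $\zeta_1>\zeta_0$, and a function $q(y,\zeta)$, linear in $y\in\R^N$ and polynomial in
$\zeta$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q(y,\zeta)=(\zeta-z(y))\,\widehat q(y,\zeta)$, with $\widehat q\ge c>0$ on
$K\times[\zeta_0,\zeta_1]$.
\item For each $y\in K$ with $z(y)\le\zeta_1$ there is $\lambda\in[1/f_{\max},1/f_{\min}]$ such that
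\[
q(A(y)w,z(y))=\lambda\,q(w,z(y))\qquad(w\in\E_I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of a group of species.} Call $S\subset I$ a \emph{block} if, for each
$j\in I\setminus S$, the function $f_{ij}$ does not depend on $i\in S$. Put
$n_S=\sum_{i\in S}m_iy_i$. Consider the blocks $S$ for which $n_S/n$ is constant on $K$ while
some $\xi_i$, $i\in S$, is not. The set $I$ is such a block, because $y\mapsto\xi$ is injective.
Take one of least cardinality. Then $|S|\ge2$, and $n_S>0$ on $K$.

Choose $\gamma_i,\phi_i$ for $S$ as in Definition~\ref{def:slope}. Let $a_1<\dots<a_s$, $s\ge2$,
be the values taken by $\gamma$, and put $S_k=\{i\in S:\gamma_i=a_k\}$. By \eqref{eq:slope},
$\phi_i$ is the same for all $i\in S_k$. Hence, again by \eqref{eq:slope}, each $S_k$ is a block.
By minimality of $S$, the ratios $n_{S_k}/n_S$ are not all constant on $K$.

\emph{Proof of \textup{(a)}.} Define
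\[
q(y,\zeta)=\sum_{k=1}^sn_{S_k}(y)\prod_{l\ne k}(\zeta-a_l)=n_S(y)\prod_{k=1}^{s-1}(\zeta-z_k(y)).
\]
If all $n_{S_k}$ are positive, the values $q(y,a_k)$ alternate in sign. By continuity, the roots
are therefore real and continuous on $K$, with $a_k\le z_k\le a_{k+1}$. They determine the ratios
$n_{S_k}/n_S$, so some root is nonconstant. Let $z=z_k$ be the first nonconstant root. Then
$a_k\le\zeta_0<a_{k+1}$, and we fix $\zeta_1\in(\zeta_0,a_{k+1})$.

If $k>1$, the root $z_{k-1}$ is constant. Its value is not $a_k$, since otherwise
$n_{S_k}\equiv0$ on $K$, contrary to $S_k\subset I$. Thus all the other roots stay away from
$[\zeta_0,\zeta_1]$. This gives (a), after changing the sign of $q$ if necessary.

\emph{Proof of \textup{(b)}.} First let $a_k<z(y)\le\zeta_1$. Put $\ell_i=1/(\gamma_i-z(y))$ for
$i\in S$, and $L(w)=\sum_{i\in S}\ell_im_iw_i$. Then $L$ is a nonzero multiple of
$q(\cdot,z(y))$, so $L(y)=0$. By \eqref{eq:slope},
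\[
f_{ij}(\ell_i-\ell_j)=(\phi_j-\phi_i)\ell_i\ell_j\qquad(i,j\in S).
\]
For $j\in I\setminus S$, write $b_j$ for the common value of $f_{ij}$, $i\in S$. For $v\in\E_I$
we obtain, with componentwise products $\phi y$ and $\phi v$,
\begin{equation}\label{eq:identity}
\begin{aligned}
\sum_{i\in S}\ell_i(\Cm_fv)_i
={}&\bigl[L(\phi y)L(v)-L(y)L(\phi v)\bigr]\\
&+\sum_{j\in I\setminus S}b_jm_j\bigl[y_jL(v)-v_jL(y)\bigr]=\beta L(v),
\end{aligned}
\end{equation}
where $\beta$ does not depend on $v$. Directly from the definition,
$\sum_{i\in S}\ell_i(\Cm_1w)_i=nL(w)$. Taking $v=Aw$ gives $\beta L(Aw)=nL(w)$.

The functional $L$ is nonzero on $\E_I$, since it vanishes at $y$ but not on all vectors
supported in $I$. Hence $\beta\ne0$, and $\lambda=n/\beta$ is an eigenvalue of $A(y)$.
Lemma~\ref{lem:entropy} gives its bounds.

If $z(y)=a_k$, then $q(\cdot,a_k)$ is a nonzero multiple of $n_{S_k}$. The same computation
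applies with $S_k$ in place of $S$ and $\ell_i=1$; the first bracket in \eqref{eq:identity} is
then absent.
\end{proof}

\begin{remark}[The slope condition is forced]\label{rem:converse}
Let $f$ be constant and let $L(w)=\sum_i\ell_im_iw_i$ with all $\ell_i\ne0$. Suppose that
$\{L=0\}$ meets the open simplex and that $L$ is a left eigenvector of $A$ along this section.
Then the alternating form $\sum_{i,j}f_{ij}(\ell_i-\ell_j)m_im_jy_jv_i$ vanishes on
$\ker L\times\ker L$. Hence $f_{ij}(\ell_i-\ell_j)=\mu_i\ell_j-\mu_j\ell_i$ for some $\mu$, which
is \eqref{eq:slope} with $\gamma_i=1/\ell_i$. So even one such hyperplane requires the slope
relation.
\end{remark}

\section{Stabilized truncations and a minimum principle}\label{sec:trunc}

Let $Q_R=(-R^2,0)\times B_R$. An \emph{ancient solution} is a $\D$-valued distributional solution
of $\partial_ty=\Div(A(y)\nabla y)$ on $(-\infty,0)\times\R^d$ with $\nabla y\in L_2(Q_R)$ for all
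$R$. Its essential range is denoted by $K(y)$.

Fix a nonconstant ancient solution $y$ and apply Lemma~\ref{lem:root} to $K=K(y)$. For
$\kappa\in(\zeta_0,\zeta_1)$ put $u_\kappa=(\kappa-z(y))_+$.

\begin{lemma}[Level energy inequality]\label{lem:energy}
For every smooth $\eta\ge0$ with bounded spatial support and almost all $s<t<0$,
\begin{equation}\label{eq:energy}
\int u_\kappa^2\eta^2\Big|_t+\int_s^t\!\!\int|\nabla u_\kappa|^2\eta^2
\le C\int u_\kappa^2\eta^2\Big|_s
+C\int_s^t\!\!\int u_\kappa^2\bigl(|\nabla\eta|^2+\eta|\partial_t\eta|\bigr),
\end{equation}
where $C$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
On the compact set $K_1=\{y\in K:z(y)\le\zeta_1\}$ the root $z$ is simple. It therefore extends
smoothly to a neighborhood of $K_1$, and so does $\widehat q$. Differentiating $q(y,z(y))=0$ once
and twice, and using linearity in $y$, gives
\[
q(w,z)=-\widehat q(y,z)\,z'w,\qquad|z''(w,v)|\le C\bigl(|z'w||v|+|z'v||w|\bigr).
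\]
By Lemma~\ref{lem:root}(b), for $y\in K_1$ and $w\in\E_I$,
\begin{equation}\label{eq:flat}
z'Aw=\lambda z'w,\qquad|z''(w,Aw)|\le C|z'w||w|.
\end{equation}
Write $u=(\kappa-z)_+$ as a function of the state, and define
\[
\Phi(y)=2\int_{\min\{z(y),\kappa\}}^{\kappa}q(y,\zeta)\dd\zeta,\qquad\Psi=\Phi+\eps u^2h .
\]
By Lemma~\ref{lem:root}(a), $\Psi$ is $u^2$ times a smooth function which is bounded above and
below on $K_1$, uniformly in $\kappa$. Multiplying by a cutoff equal to one near $K_1$ makes $\Psi$
globally $C^{1,1}$ without changing it near $K$. Since $\Psi'$ is $u$ times a smooth function, the
gradient of $\Psi'(y)$ is given by the chain rule on $\{z<\kappa\}$ and vanishes almost
everywhere else.

On $\{z<\kappa\}$ we have $\Phi'w=2\int_z^\kappa q(w,\zeta)\dd\zeta$ and
$\Phi''(w,v)=2\widehat q(y,z)\,z'w\,z'v$. Thus \eqref{eq:flat} gives
\[
\Phi''(w,Aw)\ge c(z'w)^2,\qquad|\Phi'Aw|\le C\bigl(u|z'w|+u^2|w|\bigr).
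\]
From \eqref{eq:coercive}, \eqref{eq:flat} and $h\ge0$ we also get
\begin{align*}
(u^2h)''(w,Aw)&=2\lambda h(z'w)^2-2uh\,z''(w,Aw)\\
&\quad-2u\,z'w\,(h'Aw+\lambda h'w)+u^2h''(w,Aw)\\
&\ge cu^2|w|^2-Cu|z'w||w|.
\end{align*}
For a small fixed $\eps>0$, Young's inequality yields
\[
\Psi''(w,Aw)\ge c\bigl((z'w)^2+u^2|w|^2\bigr),\qquad
|\Psi'Aw|\le Cu\bigl(|z'w|+u|w|\bigr).
\]
These bounds apply to $w=\partial_ky$, which lies in $\E_I$. Test the equation with
$\Psi'(y)\eta^2$ and absorb the flux term by Young's inequality. Since $\Psi\asymp u^2$, this gives
\eqref{eq:energy}.
\end{proof}

\begin{proposition}[The range shrinks]\label{prop:shrink}
For each nonconstant ancient solution $y$ there is $\rho>0$ such that the essential range of
$y|_{Q_\rho}$ is a proper subset of $K(y)$.
\end{proposition}

\begin{proof}
Put $\chi_\kappa=u_\kappa/(\kappa-\zeta_0)\in[0,1]$. As $\kappa\downarrow\zeta_0$, these functions
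converge almost everywhere to the indicator $\chi$ of $\{z(y)=\zeta_0\}$. By \eqref{eq:energy},
$\nabla\chi_\kappa$ is bounded in each $L_2(Q_R)$. Hence $\nabla\chi\in L_2(Q_R)$. An indicator in
$H^1(B_R)$ is constant, so $\chi=\chi(t)$ depends only on time.

Since $z$ is nonconstant on $K(y)$, we have $\chi(s)=0$ on a set of times of positive measure.
Choose such an $s$ for which \eqref{eq:energy} holds along a sequence $\kappa\downarrow\zeta_0$.
With a time-independent $\eta$, the limit inequality is $\chi(t)\le C\int_s^t\chi$. Thus $\chi=0$
on $(s,0)$. With $R=|s|^{1/2}$ it follows that
\begin{equation}\label{eq:small}
\iint_{Q_R}\chi_\kappa^2\longrightarrow0\qquad(\kappa\downarrow\zeta_0).
\end{equation}

Now put $\theta_j=(1+2^{-j})/2$, $\kappa_j=\zeta_0+\theta_j(\kappa-\zeta_0)$ and
\[
Y_j=(\kappa-\zeta_0)^{-2}R^{-d-2}\iint_{Q_{\theta_jR}}u_{\kappa_j}^2 .
\]
Inequality \eqref{eq:energy}, the parabolic Sobolev embedding into $L_{2(d+2)/d}$, and the
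inequalities of H\"older and Chebyshev give De Giorgi's recursion
$Y_{j+1}\le C16^jY_j^{1+2/(d+2)}$, with $C$ independent of $\kappa$. By \eqref{eq:small}, $Y_0$ is
as small as we like if $\kappa$ is close to $\zeta_0$. Then $Y_j\to0$, that is,
$z(y)\ge(\zeta_0+\kappa)/2$ almost everywhere in $Q_{R/2}$. The essential range of $y|_{Q_{R/2}}$
thus omits the points of $K(y)$ where $z=\zeta_0$.
\end{proof}

\section{H\"older estimates and their stability}\label{sec:holder}

In this section $A=A_{f^0}$, with $f^0$ of slope type. A \emph{$\sigma$-solution} in $Q_R$ is a
$\D$-valued $y$ with $\nabla y\in L_2(Q_R)$ such that
\begin{equation}\label{eq:perturbed}
\partial_ty=\Div\bigl(A(y)\nabla y+\mathcal F\bigr)+g,\qquad
|\mathcal F|\le\sigma|\nabla y|,\qquad|g|\le\sigma R^{-2},
\end{equation}
for some measurable $\mathcal F$ and $g$ with values in $\E^d$ and $\E$. This notion is preserved
by parabolic scaling and by restriction to smaller cylinders. For small $\sigma$, testing with
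$(h'(y)-h'(\bar y))\eta^2$, where $\bar y\in\D$ is constant, gives
\begin{equation}\label{eq:cacc}
\iint_{Q_{R/2}}|\nabla y|^2\le C\iint_{Q_R}\bigl(R^{-2}|y-\bar y|^2+R^2|g|^2\bigr).
\end{equation}
Together with the Aubin--Lions lemma this implies the following compactness property.
\begin{quote}
(C) If $y_k$ is a $\sigma_k$-solution in $Q_{R_k}$, with $\sigma_k\to0$ and $R_k\to\infty$, then a
subsequence converges to an ancient solution, almost everywhere and in each $L_2(Q_R)$.
\end{quote}
Define the excess $E(y,R)$ by $E(y,R)^2=|Q_R|^{-1}\iint_{Q_R}|y-(y)_{Q_R}|^2$, where $(y)_{Q_R}$
is the mean.

\begin{lemma}[Small excess]\label{lem:excess}
There are $\eps_0,C>0$ such that each $\eps_0^2$-solution in $Q_R$ with $E(y,R)\le\eps_0$
satisfies $E(y,\rho)\le C(\rho/R)^{1/2}$ for $0<\rho\le R$.
\end{lemma}

\begin{proof}
For constant $\bar y$, the system $\partial_tw=A(\bar y)\Delta w$ is strongly parabolic in the
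scalar product $h''(\bar y)$. Energy estimates for its derivatives show that a solution in
$Q_{1/2}$ with $\iint_{Q_{1/2}}|w|^2\le|Q_1|$ satisfies $E(w,\tau)\le C_1\tau$ for $\tau\le1/4$,
uniformly in $\bar y$. Fix $\tau$ with $C_1\tau<\tau^{1/2}$.

We claim that, for small $\eps_0$ and $0<\eps\le\eps_0$, a solution of \eqref{eq:perturbed} in
$Q_1$ obeys
\[
E(y,1)\le\eps,\quad|\mathcal F|\le\eps_0|\nabla y|,\quad|g|\le\eps_0\eps
\quad\Longrightarrow\quad E(y,\tau)\le\tau^{1/2}\eps .
\]
Otherwise take counterexamples $y_k,\eps_k$ for a sequence of values of $\eps_0$ tending to zero.
Put $w_k=(y_k-(y_k)_{Q_1})/\eps_k$. Along a subsequence, $y_k$ tends almost everywhere to a
constant $\bar y$. By \eqref{eq:cacc} and Aubin--Lions, $w_k$ converges in $L_2(Q_{1/2})$ to a
solution $w$ of the constant-coefficient system. But $E(w,\tau)\ge\tau^{1/2}$, a contradiction.

Rescaling by $\tau$ multiplies $g$ by $\tau^2\le\tau^{1/2}$. So the claim can be iterated,
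starting from $\eps=\eps_0$, and the lemma follows.
\end{proof}

\begin{proposition}[No singular ancient solutions]\label{prop:liouville}
No ancient solution satisfies $E(y,R)\ge\eps_0$ for all $R>0$.
\end{proposition}

\begin{proof}
Suppose that the set $\mathcal S$ of such solutions is nonempty. It is invariant under parabolic
scaling and sequentially compact by (C). Put
\[
\Theta(y)=\int_{\D}\operatorname{dist}(a,K(y))\dd a .
\]
If $y_k\to y$ almost everywhere, each point of $K(y)$ is a limit of points of $K(y_k)$. Hence
$\limsup\Theta(y_k)\le\Theta(y)$, and $\Theta$ attains its maximum at some $y\in\mathcal S$.

This solution is nonconstant, so Proposition~\ref{prop:shrink} applies. A subsequence of
$y(t/k^2,x/k)$ converges to some $\tilde y\in\mathcal S$. The set $K(\tilde y)$ lies in the
essential range of $y|_{Q_\rho}$, and is thus a proper compact subset of $K(y)$. Then
$\Theta(\tilde y)>\Theta(y)$, a contradiction.
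\end{proof}

\begin{theorem}[Stable H\"older estimate]\label{thm:holder}
There are $\sigma_*,C>0$, depending only on $d$, $M$ and $f^0$, such that every
$\sigma_*$-solution in $Q_1$ satisfies $\|y\|_{C^{1/4,1/2}(Q_{1/2})}\le C$.
\end{theorem}

\begin{proof}
There is an integer $k\ge\eps_0^{-2}$ such that each $(1/k)$-solution in $Q_1$ has
$E(y,R)<\eps_0$ for some $R\in[k^{-2},1]$. If not, rescale a counterexample for each $k$ by the
factor $1/k$. This gives $(1/k)$-solutions in $Q_k$ with excess at least $\eps_0$ for all radii in
$[1/k,k]$. By (C) they have a limit which contradicts Proposition~\ref{prop:liouville}.

Put $\sigma_*=1/k$. Lemma~\ref{lem:excess} now gives $E(y,\rho)\le C\rho^{1/2}$ for $\rho\le1$.
The same bound holds, with $\rho\le1/2$, for backward cylinders with vertex at any point of
$Q_{1/2}$. Campanato's characterization of H\"older spaces completes the proof.
\end{proof}

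\section{Continuation and global existence}\label{sec:global}

We now prove Theorem~\ref{thm:main}. Choose $\delta$ so that $|A_f-A_{f^0}|\le\sigma_*/2$ on
$\D$ for all admissible $f$. From here on, $A=A_f$ and $h$ is the entropy for $f$.

\subsection{The estimate up to the boundary}

Let $y$ be a weak solution on $(0,T)$. On small interior cylinders it is a $\sigma_*$-solution,
because $r$ is bounded. Near a boundary point, write $\Omega=\{x_d>\psi(x')\}$ with $\psi(0)=0$
and $\nabla\psi(0)=0$. The volume-preserving map $(x',x_d)\mapsto(x',x_d-\psi(x'))$ flattens the
boundary. On a half-cylinder of radius $R$ it changes the flux by at most $CR|\nabla y|$. By the
no-flux condition, the even extension of $y$ solves the equation with the reflected flux on the
full cylinder. It is therefore a $\sigma_*$-solution once $R$ is small.

The admissible radius does not depend on $y$ or $T$, and only backward cylinders are used.
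Theorem~\ref{thm:holder} and a finite covering give the H\"older bound in (ii).

\subsection{Global strong solutions}

Let $y$ be the solution of Section~\ref{sec:local}, and suppose $T_{\max}<\infty$. By the
H\"older bound, $y$ extends continuously to $[0,T_{\max}]\times\overline\Omega$. Apply
\eqref{eq:linear} on $(0,T_{\max})$ with $\mathsf A=A(y)$, replacing the right side of
\eqref{eq:nondiv} by zero for $t>T$. This gives, uniformly in $T<T_{\max}$,
\begin{equation}\label{eq:MR}
\|y\|_{\mathbb W(T)}\le C\bigl(1+\||\nabla y|^2\|_{L_p((0,T)\times\Omega)}\bigr).
\end{equation}
The orbit of $y$ is relatively compact in $C(\overline\Omega)$. For $\eps>0$ it thus has a finite
$\eps$-net of smooth functions. Apply the Gagliardo--Nirenberg inequality
$\|\nabla v\|_{2p}^2\le C\|v\|_\infty\|v\|_{W_p^2}$ to the difference between $y(t)$ and a nearest
point of the net. We obtain
\[
\|\nabla y(t)\|_{2p}^2\le C\eps\|y(t)\|_{W_p^2}+C_\eps .
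\]
For small $\eps$ the last term in \eqref{eq:MR} is absorbed, so $y\in\mathbb W(T_{\max})$. Hence
$y(t)$ converges in $W_p^{2-2/p}$ as $t\uparrow T_{\max}$, and the limit is again an admissible
initial value. This contradicts maximality.

\subsection{Weak solutions are classical}

Let $y$ be a weak solution. We know that it is continuous for $t>0$. On a small cylinder, after
reflection if necessary, it solves
\[
\partial_ty-A_0\Delta y=\Div(\mathsf B\nabla y)+r(y),
\]
with $A_0=A(\bar y)$ constant and $\|\mathsf B\|_\infty$ as small as we please. The operator
$\nabla(\partial_t-A_0\Delta)^{-1}\Div$ is bounded on $L_q$, $1<q<\infty$, by the multiplier
theorem. The usual Neumann series and finitely many localizations therefore give
$\nabla y\in L_q((\tau,T')\times\Omega)$ for all $q<\infty$ and $0<\tau<T'<T$.

Let $\mathsf A=A(y)$ and $v=\vartheta(t)(y-\mathbf e/N)$, where $\vartheta$ is smooth and vanishes
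for $t\le2\tau$. On $(\tau,T')$, $v$ is a weak solution of
\[
\partial_tv-\Div(\mathsf A\nabla v)+\sum_k\partial_k\mathsf A\,\partial_kv=F
\]
with zero initial value, for some $F\in L_p$. The solution $\tilde v$ of \eqref{eq:linear} with
the same data solves this equation too. Choose a smooth symmetric matrix field $H$ so close to
$h''(y)$ that $H$ and $H\mathsf A$ are coercive. Test the equation for $w=v-\tilde v$ with $Hw$.
By H\"older's inequality and interpolation,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int w\cdot Hw+c\|\nabla w\|_2^2
&\le C\int(1+|\nabla\mathsf A|^2)|w|^2\\
&\le\frac c2\|\nabla w\|_2^2+C\bigl(1+\|\nabla\mathsf A\|_{d+2}^{d+2}\bigr)\|w\|_2^2 .
\end{align*}
Gronwall's lemma gives $w=0$. Thus $y$ has the regularity of $\mathbb W$ away from $t=0$. Since
$p>d+2$, $\nabla y$ is H\"older continuous there. The Schauder statement for \eqref{eq:linear},
applied to $v$ by means of \eqref{eq:nondiv}, shows that $y$ is classical. This proves (ii).

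\subsection{Uniqueness and convergence}

We use the relative entropy method, as in~\cite{HJT,GHJ}. Let $\bar y$ be the strong solution and
$y$ a weak solution with the same initial value. Put $w=y-\bar y$, $\varphi=h'(y)-h'(\bar y)$ and
$\varrho=\varphi-h''(\bar y)w$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int h(y|\bar y)
=\langle\partial_tw,\varphi\rangle+\langle\partial_t\bar y,\varrho\rangle .
\]
Since $\nabla\bar y$ is bounded on finite time intervals,
\[
\nabla\varphi=h''(y)\nabla w+O(|w|),\qquad|\varrho|+|\nabla\varrho|\le C|w|(|w|+|\nabla w|).
\]
Insert the two equations and use \eqref{eq:coercive}. The right side is at most
$-c\|\nabla w\|_2^2+C\|w\|_2^2$, so $w=0$ by Gronwall's lemma. Together with
Section~\ref{sec:local}, this proves (i).

If $r=0$, take for $\bar y$ the conserved mean of $y$. By \eqref{eq:coercive} and Poincar\'e's
inequality, $\int h(y|\bar y)$ decays exponentially. Interpolation with the H\"older bound gives
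(iii).\qed

\section{Loss of continuity for general frictions}\label{sec:example}

We prove Theorem~\ref{thm:blowup} by writing down a complex-valued solution and then choosing
frictions which produce it. In this section $i$ is the imaginary unit.

\subsection{A spiralling solution}

Put $k=(d+2)/d$ and $\mu=e^{i\beta}$, where $\beta=\pi/4$ for $d=3$ and $\beta=\arccos k^{-1/2}$
for $d\ge4$. In both cases $d\sin\beta>2$. For $t\le0$ and $(t,x)\ne0$, let $\sigma=|x|^2$,
$\tau=-t$ and
\[
P=\sigma-\mu\tau=\rho e^{i\vartheta},\quad\beta-\pi\le\vartheta\le0,\qquad
s=\frac\sigma P=e^{-i\vartheta}\frac{\sin(\beta-\vartheta)}{\sin\beta}.
\]
For small $\omega>0$ define
\[
U=P^{i\omega}\Bigl(1+\frac{2i\omega}ds\Bigr),\qquad V=\frac{i\omega\mu}dP^{i\omega-1}x .
\]
Differentiation gives
\begin{equation}\label{eq:UV}
\partial_tU=\Div V,\qquad\nabla U=\Gamma V,\qquad
\Gamma=\frac2\mu\bigl(d+2-2(1-i\omega)s\bigr).
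\end{equation}
The modulus $|U|$ depends only on $\vartheta$, and
\[
\partial_\vartheta\log|U|
=-\omega\Bigl(1-\frac{2\sin(\beta-2\vartheta)}{d\sin\beta}\Bigr)+O(\omega^2)<0 .
\]
So the range of $U$ is a closed annulus $\mathcal A$, on which $\vartheta$ and $\rho^{i\omega}$
are smooth functions of $U$. Hence so are $\Gamma$ and the unit number
$\hat v=i\mu\rho^{i\omega}e^{-i\vartheta}$. Note that $V$ is a positive multiple of $\hat v\,x$.

We claim that, for small $\omega$,
\begin{equation}\label{eq:angle}
\Gamma\ne0,\qquad|\arg\Gamma|<\frac\pi2-\frac\pi N .
\end{equation}
By compactness it suffices to check this for $\omega=0$. Then
$\Gamma=2d(\sigma-k\mu\tau)/(\mu P)$, so $\Gamma^{-1}$ is a positive multiple of
\[
\mu(\sigma-\mu\tau)(\sigma-k\bar\mu\tau)=\mu\bigl(\sigma-\sqrt k\,\tau\bigr)^2+\sigma\tau\Lambda,
\qquad\Lambda=-\bigl(\sqrt k-\mu\bigr)^2 .
\]
For $d\ge4$ we have $\Lambda=\mu^2\tan^2\beta$ and $\cos2\beta=(d-2)/(d+2)>\sin(\pi/N)$. For $d=3$
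we have $\Lambda=(\sqrt{10/3}-5/3)+i(\sqrt{10/3}-1)$, and
$\operatorname{Re}\Lambda/\operatorname{Im}\Lambda>0.19>\tan(\pi/17)$. In both cases $\mu$ and
$\Lambda$ lie in the convex sector \eqref{eq:angle}, which proves the claim.

\subsection{Construction of the frictions}

Let $\zeta_j=e^{2\pi ij/N}$ for $1\le j\le N$. For small $\eps>0$ put
\[
y_j=\frac1N\bigl(1+\eps\operatorname{Re}(\bar\zeta_jU)\bigr),\qquad
J_j=-\frac\eps N\operatorname{Re}(\bar\zeta_jV).
\]
Then $\sum_jy_j=1$, $\sum_jJ_j=0$ and $\partial_ty_j+\Div J_j=0$. Set
$a_j=\operatorname{Re}(\bar\zeta_j\hat v)$ and $b_j=\operatorname{Re}(\bar\zeta_j\Gamma\hat v)$.
By \eqref{eq:UV}, the friction law holds provided that
\begin{equation}\label{eq:fit}
b_j=\sum_{l\ne j}f_{jl}(y_la_j-y_ja_l)\qquad(1\le j\le N).
\end{equation}
This is a linear system for the symmetric array $f$, whose coefficients depend smoothly on
$(U,\eps)$.

First let $\eps=0$. The right side of \eqref{eq:fit} maps onto $\E$, because the pairs with
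$a_j\ne a_l$ form a connected graph. By duality of polyhedral cones, there is a solution with all
$f_{jl}>0$ if $b\cdot\psi>0$ for each nonconstant $\psi\in\R^N$ such that
$(\psi_j-\psi_l)(a_j-a_l)\ge0$ for all $j,l$. Such a $\psi$ is a constant plus a positive
combination of indicators of nonempty proper subsets $T$ with $a_j\ge a_l$ for $j\in T$,
$l\notin T$. Each $T$ consists of the $|T|$ roots of unity nearest to $\hat v$. These form an arc
whose midpoint is within the angle $\pi/N$ of $\hat v$, and $\sum_{j\in T}\zeta_j$ is a positive
multiple of that midpoint. By \eqref{eq:angle},
\[
\sum_{j\in T}b_j=\operatorname{Re}\Bigl(\Gamma\hat v\sum_{j\in T}\bar\zeta_j\Bigr)>0 .
\]
So a positive solution exists at every point of $\mathcal A\times\{0\}$.

By surjectivity, each of these solutions extends to a smooth positive solution for nearby
$(U,\eps)$. Since \eqref{eq:fit} is linear, a partition of unity gives a smooth positive solution
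on $\mathcal A$ for some fixed small $\eps>0$. The map $U\mapsto y$ is affine and injective. We may
therefore regard the $f_{jl}$ as functions of $y$ and extend them smoothly and positively to $\D$.

For fixed $t<0$ we have $|P|\asymp|x|^2+|t|$, so all derivatives of $y(t,\cdot)$ are bounded.
Finally, $U(t,0)=(\mu t)^{i\omega}$ rotates on a circle as $t\uparrow0$. Thus $y$ has no limit at
the origin.\qed

\section{Concluding remarks}

The slope condition is used only to prove Proposition~\ref{prop:liouville}. Hence
Theorem~\ref{thm:main} holds near any frictions for which that proposition is true. The
perturbation in Theorem~\ref{thm:holder} need only be measurable, so this estimate also tolerates
small anisotropy or a small dependence on $(t,x)$. The radius $\delta$ comes from a compactness
argument and is not explicit.

It remains open whether all positive constant frictions give global strong solutions when
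$N\ge4$. Remark~\ref{rem:converse} shows that flat spectral roots of the kind used here do not
exist for generic frictions. Theorem~\ref{thm:blowup} shows that positivity and the entropy
structure alone do not imply regularity, so a positive answer would have to use the constancy of
the frictions. That example is posed on the whole space; we have not transferred it to a bounded
domain.

\end{document}
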